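# Optimal Differentially Private Covariance Sketches and Streaming PCA using Frequent Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the private release of the covariance matrix of a stream of $n$ vectors from the unit ball of $\mathbb R^d$. Without privacy, the standard tool is Liberty's Frequent Directions sketch, the matrix generalization of the Misra-Gries sketch. It stores $O(kd)$ numbers and has spectral error $n/(k+1)$. Lebeda and Tětek [PODS 2023] showed that Misra-Gries can be released with noise independent of $k$. Their case analysis has no counterpart for matrices, where every update can rotate the stored directions.

We prove that Frequent Directions is nevertheless stable: its update never increases a certain indefinite quadratic form of the difference between two runs. After one final shrinking step, which preserves the worst-case error, the sketch has lower Frobenius sensitivity than the exact covariance matrix. This gives a one-pass $(\varepsilon,\delta)$-differentially private algorithm with $O(kd)$ space and error $n/(k+1)+O(\sqrt{d\log(1/\delta)}/\varepsilon)$. The first term is optimal for rank-$k$ outputs even without privacy, and the second is optimal even with unlimited memory. With a different sketch, and noise formed from two Gaussian matrices, we also obtain the optimal error $O(n/k+d/\varepsilon)$ under pure differential privacy. Finally, we handle merging and continual observation in the same space.

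## 1 Introduction

Principal component analysis (PCA), least squares and many other tasks depend on a dataset $a_1,\dots,a_n\in\mathbb R^d$ only through its uncentered covariance matrix $\Sigma=\sum_t a_ta_t^\top$. Each row $a_t$ often describes a person, so we would like to release $\Sigma$ under differential privacy. Throughout, $\|a_t\|\le1$ and error is measured in the spectral norm.

With enough memory, the problem is well understood. Adding noise to $\Sigma$ gives error $O(\sqrt{d\log(1/\delta)}/\varepsilon)$ under approximate privacy [DTTZ14] and $O(d/\varepsilon)$ under pure privacy [dN25]. In high dimension, however, the $d^2$ entries of $\Sigma$ cannot be stored. The usual non-private remedy is the Frequent Directions (FD) sketch [Lib13, GLPW16], which deterministically maintains a matrix of rank at most $k$ within distance $n/(k+1)$ of $\Sigma$. We ask whether one algorithm can have both the memory of FD and the noise of the non-streaming mechanisms.

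When all rows are standard basis vectors, $\Sigma$ is a histogram and FD is the Misra-Gries (MG) sketch [MG82]. Lebeda and Tětek [LT23] answered the question in this case. They showed that MG sketches of neighboring streams differ by one in a single counter or by one in all counters, and they designed noise for these two patterns.

For general rows there is no finite list of patterns. An extra row tilts the stored subspace. This changes what is discarded at the next step, which tilts the subspace again. It is not evident that the discrepancy stays bounded, and we know of no earlier sensitivity bound for FD that is independent of $n$.

We show that the discrepancy does not accumulate. This leads to the following mechanism:

1. Compute the FD sketch $C$.
2. Lower each eigenvalue by $\operatorname{tr}(C)/(k+1)$, stopping at zero, to get $\hat C$.
3. Form the $d\times k$ matrix of eigenvectors of $\hat C$ scaled by their eigenvalues, and add Gaussian noise to get $Y$.
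4. Output $(YY^\top)^{1/2}$.

In the introduction we assume $\varepsilon<1$ and $e^{-d}\le\delta\le1/2$.

**Theorem 1 (Theorems 11 and 15 simplified).** *The matrix $\hat C$ has error at most $n/(k+1)$ and Frobenius sensitivity less than $1$. The mechanism is $(\varepsilon,\delta)$-differentially private and uses $O(kd)$ words. Its output has rank at most $k$ and, with probability $1-e^{-d}$, error at most*
$$\frac{n}{k+1}+O\!\left(\frac{\sqrt{d\log(1/\delta)}}{\varepsilon}\right).$$

The exact matrix $\Sigma$ has sensitivity $1$. So sketching does not increase the noise scale, and privacy does not increase the worst-case sketching error, even by a constant factor. Both terms are necessary, as we recall in Section 4.

For comparison, Upadhyay [Upa18] gives a private one-pass algorithm with $\tilde O(kd)$ space and a Frobenius-norm guarantee. Read as a spectral bound, that guarantee is $O(n/\sqrt k)+\tilde O(\sqrt{kd}/\varepsilon)$. Theorem 1 improves each term by a factor of at least order $\sqrt k$.

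A variant of our mechanism stays within $O(\sqrt{d\log(1/\delta)}/\varepsilon)$ of the non-private FD sketch on every input. It therefore inherits the stronger guarantees of FD on nearly low-rank data. In particular, it solves rank-$r$ PCA with approximation factor $1+\alpha$ and additive error $O(r\sqrt{d\log(1/\delta)}/\varepsilon)$, in one pass and $O(rd/\alpha)$ words (Corollary 16). It needs no eigenvalue gap and no assumption on the distribution or order of the rows.

We also treat three other settings.

**Theorem 2 (Theorem 19, Corollary 20 and Theorem 21 summarized).** *Each of the following is achievable in one pass with $O(kd)$ words and success probability $0.99$.*

1. *Error $O(n/k+d/\varepsilon)$ under $\varepsilon$-differential privacy. This is optimal for rank-$k$ outputs.*
2. *The same bound, and the bound of Theorem 1 up to a constant factor, after any number of merges by a trusted aggregator.*
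3. *Error $O(t/k+\log^{3/2}(2k)\sqrt{d\log(1/\delta)}/\varepsilon)$ at all times $t$ of an unbounded stream, under $(\varepsilon,\delta)$-differential privacy for the whole output sequence.*

**Relation to Lebeda and Tětek [LT23].** We borrow two devices from their work: the offset $\operatorname{tr}(C)/(k+1)$, and a noise sample shared by all counters. Our main contribution is the invariant that makes these devices work for matrices that do not commute. For histograms their mechanism remains the one to use, since its error does not depend on $d$. For general rows the factor $\sqrt d$ is unavoidable.

## 2 Technical overview

**Frequent Directions sketch.** The sketch is a positive semidefinite (PSD) matrix $C$ of rank at most $k$. To process a row $a$, we add $aa^\top$. We then subtract the $(k+1)$-th eigenvalue from each of the top $k+1$ eigenvalues, which restores the rank bound.

**Main contribution.** The Frobenius distance between two runs can grow. Suppose $C$ is a rank-$k$ projection and one run receives a unit row orthogonal to its range. That sketch drops to zero, so shrinking takes the distance from $1$ to $\sqrt k$. We instead measure a difference $X$ by
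$$Q(X)=\|X\|_F^2-\frac{(\operatorname{tr}X)^2}{k+1}.\tag{1}$$
Both MG patterns from [LT23] have $Q=k/(k+1)$. The form is indefinite when $d>k+1$, so it does not define a norm. Still, the amount by which a shrinking step decreases $Q$ is a sum of three inner products of PSD matrices. Hence $Q(C-C')\le k/(k+1)$ at all times.

Because the sketches have rank at most $k$, a small value of $Q$ forces them to be close up to a common shift of their eigenvalues. The final offset removes this shift.

A $d\times d$ noise matrix would not fit in memory, so we perturb a $d\times k$ factor of $\hat C^2$. Eigenvectors are not stable, but this factor is stable up to a rotation of its columns. The output does not depend on that rotation.

**Other settings.** Optimal noise for pure privacy is calibrated to the nuclear norm, which $Q$ does not control well enough. In Section 6 we therefore use the linear sketch $\Sigma\Omega$, with $\Omega$ random, which one row changes by a rank-one matrix. We show that a Gaussian matrix with Wishart covariance hides such changes, and that a regularized Nyström formula tolerates this noise. Linearity then gives merging (Section 7). In Section 8 we place private FD sketches in a binary tree, with sizes that decrease geometrically with depth.

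## 3 Preliminaries

**Setup of this paper.** A stream $A$ is a sequence of rows $a_1,\dots,a_n\in\mathbb R^d$ of norm at most $1$, which we also view as an $n\times d$ matrix. Let $\Sigma=A^\top A$ and $N=\operatorname{tr}\Sigma\le n$. The sketch size satisfies $1\le k<d$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\langle X,Y\rangle=\operatorname{tr}(X^\top Y)$. Eigenvalues are ordered $\lambda_1\ge\lambda_2\ge\cdots$. The quantity $N_j=\sum_{i>j}\lambda_i(\Sigma)$ is the squared Frobenius error of the best rank-$j$ approximation of $A$. For a PSD matrix $M$ and $s\ge0$, the matrix $(M-s)_+$ is obtained by replacing each eigenvalue $x$ with $\max(x-s,0)$.

A word holds a real number. We assume exact arithmetic, eigendecompositions and Gaussian sampling. Low-rank matrices are stored in factored form.

**Differential privacy.**

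**Definition 3 (Neighboring streams).** Two streams are neighbors if deleting one row from one of them gives the other.

**Definition 4 (Differential privacy [DMNS06]).** A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-differentially private if $\Pr[\mathcal M(A)\in E]\le e^\varepsilon\Pr[\mathcal M(A')\in E]+\delta$ for all neighbors $A,A'$ and all events $E$. The case $\delta=0$ is called pure, or $\varepsilon$-differential privacy.

Call two distributions *$\mu$-close* if a single randomized map sends $\mathcal N(0,1)$ to the first and $\mathcal N(\mu,1)$ to the second. Let $\sigma(\varepsilon,\delta)$ be the least standard deviation for which the Gaussian mechanism with sensitivity $1$ is $(\varepsilon,\delta)$-differentially private. For $\varepsilon<1$ it is at most $\sqrt{2\ln(1.25/\delta)}/\varepsilon$; see [BW18].

**Fact 5 (Dong, Roth and Su [DRS22]).**

1. *$\mathcal N(v,\sigma^2I)$ and $\mathcal N(v',\sigma^2I)$ are $\mu$-close for every $\mu\ge\|v-v'\|_2/\sigma$. Post-processing preserves closeness.*
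2. *Suppose two experiments have $\mu_1$-close first stages and, for every first outcome, $\mu_2$-close second stages. Then the joint outcomes are $\sqrt{\mu_1^2+\mu_2^2}$-close.*
3. *Distributions that are $1/\sigma(\varepsilon,\delta)$-close satisfy the inequality in Definition 4.*

**Matrix tools.** A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries.

**Fact 6 (see [DS01] and [HMT11, Section 10]).** *Let $X$ be a standard Gaussian $p\times q$ matrix. Then $\mathbb E\|X\|\le\sqrt p+\sqrt q$. For $t\ge0$, each of the following fails with probability at most $e^{-t^2/2}$:*

1. *$f(X)\le\mathbb Ef(X)+Lt$, for a fixed $f$ that is $L$-Lipschitz in the Frobenius norm;*
2. *$\|TX\|\le\|T\|_F+\|T\|(\sqrt q+t)$, for a fixed matrix $T$;*
3. *the least singular value of $X$ is at least $\sqrt p-\sqrt q-t$, when $p\ge q$.*

**Fact 7.**

1. *(von Neumann) For PSD matrices, $0\le\langle X,Y\rangle\le\sum_i\lambda_i(X)\lambda_i(Y)$.*
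2. *(Araki and Yamagami [AY81]) For matrices of the same shape, $\|(XX^\top)^{1/2}-(YY^\top)^{1/2}\|_F\le\sqrt2\,\|X-Y\|_F$.*

## 4 Related work

Chan, Li, Shi and Xu [CLSX12] released the MG sketch with noise proportional to $k$. Lebeda and Tětek [LT23] removed this dependence, and SpaceSaving was treated later [SS25]. These works concern histograms. The recent black-box transformation of Gogate, Tomashevsky and Zhou [GTZ26] releases a scalar, such as the loss of a low-rank approximation, but not the approximation itself.

The non-streaming baselines are Analyze Gauss, by Dwork, Talwar, Thakurta and Zhang [DTTZ14], and the nuclear-norm mechanism of d'Orsi and Novikov [dN25]; see also [Cov26]. Private power methods [HP14, NEN26] can run in small space but read the data several times. Private stochastic PCA algorithms [LKJO22, GKTY26] are analyzed for independent samples.

The closest work on arbitrary streams uses random projections, starting with Blocki, Blum, Datta and Sheffet [BBDS12]. Upadhyay [Upa18] outputs, in $\tilde O(kd/\alpha^2)$ space, a matrix $B$ with
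$$\|\Sigma-B\|_F\le(1+\alpha)\min_{\operatorname{rank}X\le k}\|\Sigma-X\|_F+\tilde O\big(\sqrt{kd}/(\alpha\varepsilon)\big).$$
That paper also treats continual release, with error that depends on the time horizon. The preprint [Upa16] states spectral-norm guarantees for randomized turnstile sketches, with additive error within logarithmic factors of $\sqrt d/\varepsilon$. These results concern approximate privacy. To our knowledge, no earlier work privatizes FD with noise independent of $k$, or attains the bounds of Theorem 1 or Theorem 2(1).

Our optimality claims rest on the following known lower bounds.

- **Sketching.** If the stream repeats $k+1$ orthonormal vectors equally often, every rank-$k$ output has error at least $n/(k+1)$. Moreover, the FD guarantee requires $\Omega(kd)$ bits even without privacy [GLPW16].
- **Approximate privacy.** Rows of the form $(1,x/\sqrt{d-1})/\sqrt2$, with $x\in\{\pm1\}^{d-1}$, put the one-way marginals in the first column of $\Sigma$. Spectral error $\eta$ gives average error at most $2\eta/n$ for their means. The bound of Steinke and Ullman [SU16] then forces expected error $\Omega(\min(n,\sqrt{d\log(1/\delta)}/\varepsilon))$ in the usual parameter range, for instance when $\varepsilon\le1$ and $\delta=n^{-2}\ge e^{-d}$. See also [DTTZ14].
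- **Pure privacy.** There are $2^{\Omega(d)}$ unit vectors whose projections are pairwise at distance at least $1/2$. Streams that repeat one of them give the packing bound $\Omega(\min(n,d/\varepsilon))$; see [KT13].

## 5 Differentially Private Frequent Directions Sketch

We use the FD sketch that shrinks after every row. The variable $\Theta$ is needed only in the analysis.

> **Algorithm 1: Frequent Directions (FD)**
>
> **Input:** size $k$ and stream $A$.
>
> 1. Set $C\leftarrow0$ and $\Theta\leftarrow0$.
> 2. For each row $a$, set $M\leftarrow C+aa^\top$ and $\theta\leftarrow\lambda_{k+1}(M)$. Then set $C\leftarrow(M-\theta)_+$ and $\Theta\leftarrow\Theta+\theta$.
> 3. Return $C,\Theta$.

By induction, $C$ has rank at most $k$ and $M$ has rank at most $k+1$. Let $\Pi$ be the orthogonal projection onto a $(k+1)$-dimensional space that contains the range of $M$. The updated sketch satisfies
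$$M=C+\theta\Pi,\qquad \Pi C=C,\qquad\operatorname{tr}\Pi=k+1.\tag{2}$$

**Fact 8 ([Lib13, GLPW16]).** *For rows of any norm,*
$$0\preceq\Sigma-C\preceq\Theta I,\qquad \operatorname{tr}C+(k+1)\Theta=N,\qquad\Theta\le\min_{0\le j\le k}\frac{N_j}{k+1-j}.$$

The first two claims follow by summing (2) over the stream. For the third, restrict $C$ to the top $j$ eigenvectors of $\Sigma$, which gives $\operatorname{tr}C\ge N-N_j-j\Theta$.

We now compare two runs using the form $Q$ from (1).

**Lemma 9.** *Let $M,M'$ be PSD of rank at most $k+1$. Let $C=(M-\lambda_{k+1}(M))_+$ and $C'=(M'-\lambda_{k+1}(M'))_+$. Then $Q(C-C')\le Q(M-M')$.*

*Proof.* Write $M=C+\theta\Pi$ and $M'=C'+\theta'\Pi'$ as in (2). Put $D=C-C'$ and $E=\theta\Pi-\theta'\Pi'$. Then $M-M'=D+E$ and $\operatorname{tr}E=(k+1)(\theta-\theta')$, so
$$Q(D+E)-Q(D)=2\big[\langle D,E\rangle-(\theta-\theta')\operatorname{tr}D\big]+\big[\|E\|_F^2-(k+1)(\theta-\theta')^2\big].$$
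Since $\langle C,\Pi\rangle=\operatorname{tr}C$ and $\langle C',\Pi'\rangle=\operatorname{tr}C'$, we have
$$\langle D,E\rangle=\theta\operatorname{tr}C+\theta'\operatorname{tr}C'-\theta\langle C',\Pi\rangle-\theta'\langle C,\Pi'\rangle.$$
Also $\|E\|_F^2=(k+1)(\theta^2+\theta'^2)-2\theta\theta'\langle\Pi,\Pi'\rangle$. Substituting both expressions gives
$$Q(M-M')-Q(C-C')=2\theta\langle C',I-\Pi\rangle+2\theta'\langle C,I-\Pi'\rangle+2\theta\theta'\langle\Pi,I-\Pi'\rangle.$$
Each inner product is between PSD matrices, so the right side is nonnegative. ∎

The next lemma turns a bound on $Q$ into a bound on a distance.

**Lemma 10.** *Let $C,C'$ be PSD of rank at most $k$. Let $s,s'\ge0$, and put $D=C-C'$ and $u=s-s'$. Then*
$$\|(C-s)_+-(C'-s')_+\|_F^2+u^2\le Q(D)+\frac{(\operatorname{tr}D-(k+1)u)^2}{k+1}.$$

*Proof.* Let $B=(C-s)_+$ and $R=C-B$, and define $B',R'$ likewise. Let $x,y\in\mathbb R^k$ list the top $k$ eigenvalues of $C,C'$ in decreasing order. Expanding,
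$$\|D\|_F^2-\|B-B'\|_F^2=\big(\|C\|_F^2+\|C'\|_F^2-\|B\|_F^2-\|B'\|_F^2\big)-2\big(\langle B,R'\rangle+\langle R,B'\rangle+\langle R,R'\rangle\big).$$
The first bracket depends only on the eigenvalues.

The eigenvalues of $B$ and $R$ are $(x_i-s)_+$ and $\min(x_i,s)$, followed by zeros. Both lists are in decreasing order, and the same holds for $B'$ and $R'$. By Fact 7(1), replacing $C,C'$ with $\operatorname{diag}(x),\operatorname{diag}(y)$ cannot decrease any of the three inner products. Therefore
$$\begin{aligned}\|D\|_F^2-\|B-B'\|_F^2&\ge\sum_{i=1}^k\Big[(x_i-y_i)^2-\big((x_i-s)_+-(y_i-s')_+\big)^2\Big]\\&\ge\sum_{i=1}^k\Big[(x_i-y_i)^2-(x_i-y_i-u)^2\Big]=2u\operatorname{tr}D-ku^2.\end{aligned}$$
The second step uses that the positive part is $1$-Lipschitz. Thus $\|B-B'\|_F^2+u^2\le\|D\|_F^2-2u\operatorname{tr}D+(k+1)u^2$, which equals the claimed bound. ∎

**Theorem 11 (Stability of Frequent Directions).** *Let $C,\Theta$ and $C',\Theta'$ be the outputs of Algorithm 1 on neighboring streams.*

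1. *Let $\hat C=(C-\operatorname{tr}(C)/(k+1))_+$, and define $\hat C'$ likewise. Then*
$$\|\hat C-\hat C'\|_F^2\le\frac k{k+1}\qquad\text{and}\qquad0\preceq\Sigma-\hat C\preceq\frac N{k+1}I.$$
2. *For every $L\ge\max(\Theta,\Theta')$,*
$$\big\|(C-(L-\Theta))_+-(C'-(L-\Theta'))_+\big\|_F^2+(\Theta-\Theta')^2\le1.$$

*Proof.* By symmetry, assume the first stream has the extra row $a$. A zero row does not change the state of Algorithm 1, so we may insert one at that position in the second stream.

At that step $M-M'=aa^\top$, and $Q(aa^\top)=\|a\|^4k/(k+1)$. At every later step, $M-M'$ equals the previous difference of the sketches. Lemma 9 and induction give $Q(C-C')\le k/(k+1)$ at the end.

For (1), apply Lemma 10 with $s=\operatorname{tr}C/(k+1)$ and $s'=\operatorname{tr}C'/(k+1)$. The last term of the lemma vanishes. For the error bound, $0\preceq C-\hat C\preceq sI$, and $\Theta+s=N/(k+1)$ by Fact 8.

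For (2), take $s=L-\Theta$ and $s'=L-\Theta'$. By Fact 8,
$$\operatorname{tr}D-(k+1)u=\big(\operatorname{tr}C+(k+1)\Theta\big)-\big(\operatorname{tr}C'+(k+1)\Theta'\big)=\|a\|^2.$$
The right side of Lemma 10 is then at most $k/(k+1)+1/(k+1)=1$. ∎

Next we show how to add noise in $O(kd)$ space.

> **Algorithm 2: Low-Rank Gaussian Mechanism ($\mathrm{LRG}_\sigma$)**
>
> **Input:** size $k$ and a PSD matrix $B$ of rank at most $k$.
>
> 1. Let the columns of $U\in\mathbb R^{d\times k}$ be orthonormal eigenvectors for the top $k$ eigenvalues of $B$. Set $W\leftarrow BU$.
> 2. Sample a standard Gaussian $G\in\mathbb R^{d\times k}$ and set $Y\leftarrow W+\sigma G$.
> 3. Return $\tilde B=(YY^\top)^{1/2}$.

The alignment used in the next proof is the familiar one behind the Bures distance [BJL19].

**Lemma 12.** *The distributions of $\mathrm{LRG}_\sigma(B)$ and $\mathrm{LRG}_\sigma(B')$ are $(\|B-B'\|_F/\sigma)$-close.*

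*Proof.* Let $O$ be a $k\times k$ orthogonal matrix. Then $W'O+\sigma G$ has the same distribution as $(W'+\sigma G)O$, and $YY^\top$ is unchanged when $Y$ is replaced by $YO$. So we may replace $W'$ by $W'O$ without changing the output distribution.

We have
$$\min_O\|W-W'O\|_F^2=\|B\|_F^2+\|B'\|_F^2-2\|W^\top W'\|_*.$$
Since $BB'=U(W^\top W')U'^\top$, we get $\|W^\top W'\|_*=\|BB'\|_*\ge\langle B,B'\rangle$. The minimum is thus at most $\|B-B'\|_F^2$. Now apply Fact 5(1). ∎

The map $Y\mapsto(YY^\top)^{1/2}$ has no dimension-free Lipschitz constant in the spectral norm. We therefore bound its fluctuation and its bias separately.

**Lemma 13.** *With probability at least $1-\beta$, $\ \|\tilde B-B\|\le12\sigma\sqrt d+4\sigma\sqrt{\ln(2/\beta)}$.*

*Proof.* For a unit vector $x$, the value $x^\top\tilde Bx$ is a $\sqrt2\sigma$-Lipschitz function of $G$, by Fact 7(2). It deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(4\sigma^2)}$. The unit sphere has a $1/4$-net of size at most $9^d$. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. So, with probability $1-\beta$,
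$$\|\tilde B-\mathbb E\tilde B\|\le4\sigma\sqrt{d\ln9+\ln(2/\beta)}\le6\sigma\sqrt d+4\sigma\sqrt{\ln(2/\beta)}.$$

For the bias, choose coordinates in which $B=\operatorname{diag}(b_1,\dots,b_d)$ and $W$ consists of the first $k$ columns of $B$. Let $J$ be a diagonal matrix of signs and $J_k$ its leading $k\times k$ block. Then $JYJ_k$ is distributed as $Y$, so $J\tilde BJ$ is distributed as $\tilde B$. Hence $\mathbb E\tilde B$ is diagonal.

Put $g=\sigma\|G\|$. We claim that $|\tilde B_{ii}-b_i|\le3g$ for every $i$. First,
$$0\le\tilde B_{ii}\le\|\tilde Be_i\|=\|Y^\top e_i\|\le b_i+g.$$
This proves the claim if $b_i\le g$. Otherwise $i\le k$. Write the singular value decomposition as $Y=\sum_js_ju_jv_j^\top$. By Cauchy–Schwarz,
$$(b_i-g)^2\le Y_{ii}^2\le\Big(\sum_js_ju_j(i)^2\Big)\Big(\sum_js_jv_j(i)^2\Big)\le\tilde B_{ii}\,\|Ye_i\|\le\tilde B_{ii}(b_i+g).$$
Thus $\tilde B_{ii}\ge(b_i-g)^2/(b_i+g)\ge b_i-3g$, which proves the claim. It follows that $\|\mathbb E\tilde B-B\|\le3\,\mathbb Eg\le6\sigma\sqrt d$. ∎

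These lemmas suffice to release $\hat C$. Its offset, however, can be as large as $N/(k+1)$ even when FD makes no error. The next algorithm uses a small random offset instead.

> **Algorithm 3: Private Frequent Directions (PFD)**
>
> **Parameters:** $\varepsilon>0$ and $\delta\in(0,1)$. **Input:** the sketch $C$ from Algorithm 1.
>
> 1. Set $\sigma\leftarrow\sigma(\varepsilon,\delta/2)$ and $\tau\leftarrow1+\sigma\sqrt{2\ln(1/\delta)}$.
> 2. Sample $Z\sim\mathcal N(0,\sigma^2)$ and set $s\leftarrow\max(0,\tau+Z)$.
> 3. Return $\mathrm{LRG}_\sigma((C-s)_+)$.

**Lemma 14.** *Algorithm 3 is $(\varepsilon,\delta)$-differentially private.*

*Proof.* Fix neighbors $A,A'$ and let $\Delta=|\Theta-\Theta'|$. By Theorem 11(2), $\Delta\le1$. Define $B(L)=(C-\max(0,L-\Theta))_+$, and define $B'(L)$ likewise.

Running PFD on $A$ amounts to drawing $L\sim\mathcal N(\Theta+\tau,\sigma^2)$ and returning $\mathrm{LRG}_\sigma(B(L))$. The same description, with primes, applies to $A'$.

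Consider a hybrid $\mathcal H$ that draws $L$ as in the run on $A$. It returns $\mathrm{LRG}_\sigma(B(L))$ if $L\ge\max(\Theta,\Theta')$, and $\mathrm{LRG}_\sigma(B'(L))$ otherwise. It can be coupled to agree with the run on $A$ except with probability
$$\Pr[Z<1-\tau]\le\tfrac12e^{-(\tau-1)^2/(2\sigma^2)}=\delta/2.$$

Now compare $\mathcal H$ with the run on $A'$. The draws of $L$ are $(\Delta/\sigma)$-close. When $L\ge\max(\Theta,\Theta')$, the second stages are $(\sqrt{1-\Delta^2}/\sigma)$-close by Theorem 11(2) and Lemma 12. For all other $L$ they are identical. By Fact 5 the outputs are $(1/\sigma)$-close, and so for every event $E$,
$$\Pr[\mathrm{PFD}(A)\in E]\le\Pr[\mathcal H\in E]+\delta/2\le e^\varepsilon\Pr[\mathrm{PFD}(A')\in E]+\delta.\qquad∎$$

**Theorem 15.** *The following one-pass mechanisms use $O(kd)$ words and return a PSD matrix $\tilde\Sigma$ of rank at most $k$.*

1. *The mechanism $\mathrm{LRG}_\sigma(\hat C)$ has $(1/\sigma)$-close outputs on neighboring streams. In particular, it is $(\varepsilon,\delta)$-differentially private for $\sigma=\sigma(\varepsilon,\delta)$. With probability $1-\beta$,*
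$$\|\tilde\Sigma-\Sigma\|\le\frac N{k+1}+12\sigma\sqrt d+4\sigma\sqrt{\ln(2/\beta)}.$$
2. *PFD is $(\varepsilon,\delta)$-differentially private. With probability $1-\beta$,*
$$\|\tilde\Sigma-C\|\le\eta:=1+\sigma(\varepsilon,\delta/2)\Big(12\sqrt d+\sqrt{2\ln(1/\delta)}+6\sqrt{\ln(4/\beta)}\Big),$$
*and hence $\|\tilde\Sigma-\Sigma\|\le\min_{0\le j\le k}N_j/(k+1-j)+\eta$.*

*Proof.* Every step works on factors with at most $k+1$ columns, which gives the space bound. Part (1) combines Theorem 11(1) with Lemmas 12 and 13.

In part (2), privacy is Lemma 14. With probability $1-\beta/2$ we have $\|C-(C-s)_+\|\le s\le\tau+\sigma\sqrt{2\ln(1/\beta)}$. Add the bound of Lemma 13 with failure probability $\beta/2$, and then apply Fact 8. ∎

### 5.1 Principal component analysis

**Corollary 16.** *Let $\alpha\in(0,1]$ and $k=r+\lceil r/\alpha\rceil<d$. Let $\tilde P$ project onto the top $r$ eigenvectors of the output of PFD. With probability $1-\beta$,*
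$$\|A-A\tilde P\|_F^2\le(1+\alpha)N_r+2r\eta.$$

*Proof.* Let $P$ project onto the top $r$ eigenvectors of $\Sigma$. Theorem 15(2) and Fact 8 give $-\eta I\preceq\Sigma-\tilde\Sigma\preceq(\Theta+\eta)I$. Therefore
$$\langle\Sigma,\tilde P\rangle\ge\langle\tilde\Sigma,\tilde P\rangle-r\eta\ge\langle\tilde\Sigma,P\rangle-r\eta\ge N-N_r-r\Theta-2r\eta.$$
Finally, $\|A-A\tilde P\|_F^2=N-\langle\Sigma,\tilde P\rangle$ and $r\Theta\le rN_r/(k+1-r)\le\alpha N_r$. ∎

### 5.2 Tips for practitioners

The factor $Y$ in Algorithm 2 must not be published as it is, because it reveals the choice of $U$. One can publish $YO$ for a uniformly random orthogonal $O$. The proof of Lemma 12 applies to this output, and the output determines $\tilde B$.

Many implementations of FD shrink only when a buffer of $2k$ rows is full. Lemma 9 does not cover that variant. Algorithm 1 can instead be buffered without changing its output. Collect $k$ rows, compute a basis for the span of these rows and $C$, and perform the $k$ updates in that basis. This takes $O(dk+k^3)$ amortized time per row. The release takes $O(dk^2)$ time.

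## 6 Pure Differential Privacy

For pure privacy we use a noisy version of the single-pass Nyström sketch of Tropp, Yurtsever, Udell and Cevher [TYUC17]. This sketch is randomized and, unlike FD, loses constant factors in the sketching error. Its width $\ell$ satisfies $16k\le\ell\le d$. A width above $d$ is never needed, since $O(\ell d)$ words could then hold $\Sigma$ itself.

> **Algorithm 4: Noisy Nyström Sketch**
>
> **Parameters:** $k$, $\ell$, $\rho>0$, and a random noise matrix $\Gamma\in\mathbb R^{d\times\ell}$.
>
> 1. Sample $\Omega\in\mathbb R^{d\times\ell}$ with independent $\mathcal N(0,1/\ell)$ entries, independently of $\Gamma$. Set $Y\leftarrow0$.
> 2. For each row $a$ with $\|\Omega^\top a\|\le2\|a\|$, set $Y\leftarrow Y+a(a^\top\Omega)$. Skip all other rows.
> 3. Set $Y\leftarrow Y+\Gamma$ and $K\leftarrow\frac12(\Omega^\top Y+Y^\top\Omega)+\rho I$.
> 4. If $K\succ0$, return the best rank-$k$ approximation of $YK^{-1}Y^\top$. Otherwise return $0$.

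The noise must hide a rank-one change and have spectral norm $O(d)$. For square matrices, d'Orsi and Novikov [dN25] achieve this with density proportional to $e^{-\|H\|_*}$. We use a normal-Wishart mixture, a type of distribution known in statistics as matrix generalized Laplace [KMP23]. It can be sampled exactly from $O(d\ell)$ Gaussians. With the right number of degrees of freedom, it has the privacy property we need.

**Lemma 17.** *Let $X\in\mathbb R^{d\times\ell}$ and $V\in\mathbb R^{(d+\ell+1)\times\ell}$ be independent standard Gaussian matrices, with $\ell\le d$. Let $p$ be the density of $H=X(V^\top V)^{1/2}$. Then*
$$p(H+cuv^\top)\ge e^{-c}p(H)$$
*for all $H$, all $c\ge0$ and all unit vectors $u,v$. Moreover, $\|H\|\le12d$ with probability at least $1-2e^{-d/2}$.*

*Proof.* The Wishart matrix $S=V^\top V$ has density proportional to $\det(S)^{d/2}e^{-\operatorname{tr}(S)/2}$ on the positive definite cone. Given $S$, the matrix $H$ has density proportional to $\det(S)^{-d/2}e^{-\operatorname{tr}(HS^{-1}H^\top)/2}$. The determinants cancel, so
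$$p(H)\propto\int_{S\succ0}e^{-\psi(H,S)/2}\,dS,\qquad\psi(H,S)=\operatorname{tr}S+\operatorname{tr}(HS^{-1}H^\top).$$

Completing the square gives
$$\operatorname{tr}(HS^{-1}H^\top)=\max_{Z\in\mathbb R^{d\times\ell}}\big[2\langle Z,H\rangle-\operatorname{tr}(ZSZ^\top)\big].$$
Replacing $(H,S)$ by $(H+cuv^\top,S+cvv^\top)$ adds $c(2u^\top Zv-\|Zv\|^2)\le c$ to the expression in brackets. It also adds $c$ to $\operatorname{tr}S$. Hence $\psi$ increases by at most $2c$. The translation $S\mapsto S+cvv^\top$ preserves volume and maps the cone into itself. Therefore
$$\int_{S\succ0}e^{-\psi(H+cuv^\top,S)/2}\,dS\ge\int_{S\succ0}e^{-\psi(H+cuv^\top,S+cvv^\top)/2}\,dS\ge e^{-c}\int_{S\succ0}e^{-\psi(H,S)/2}\,dS.$$

For the norm, Fact 6(2) with $t=\sqrt d$ gives $\|X\|\le3\sqrt d$ and $\|V\|\le\sqrt{2d+1}+2\sqrt d\le4\sqrt d$. Each bound fails with probability at most $e^{-d/2}$. ∎

**Lemma 18.** *Fix a stream and a matrix $\Gamma$ with $\|\Gamma\|\le\rho/6$. With probability at least $1-4e^{-\ell/32}$ over $\Omega$, Algorithm 4 has error at most $101N/k+14\rho$.*

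*Proof.* Let the columns of $U$ be the top $k$ eigenvectors of $\Sigma$, and let $T=\Sigma^{1/2}(I-UU^\top)$. Then $\|T\|^2\le N/k$ and $\|T\|_F^2\le N$. Let $\Sigma_0\preceq\Sigma$ be the covariance matrix of the rows that are not skipped. Each of the following fails with probability at most $e^{-\ell/32}$.

- **(a)** The least singular value of $\Omega^\top U$ is at least $1/2$. This is Fact 6(3) with $t=\sqrt\ell/4$, using $\ell\ge16k$.
- **(b)** $\|T\Omega\|\le3\sqrt{N/k}$. This is Fact 6(2) with $t=\sqrt\ell$.
- **(c)** $\|\Gamma^\top\Omega\|\le3\|\Gamma\|\le\rho/2$. This follows in the same way, using $\|\Gamma\|_F\le\sqrt\ell\,\|\Gamma\|$.
- **(d)** $\operatorname{tr}(\Sigma-\Sigma_0)\le N/k$. By Fact 6(1), each row is skipped with probability at most $e^{-\ell/2}$. Markov's inequality bounds the failure probability by $ke^{-\ell/2}\le e^{-\ell/4}$.

Assume all four hold. We have $Y=\Sigma_0\Omega+\Gamma$, so (c) gives $K\succeq(\rho/2)I$. Let $x$ be a unit vector. From $x^\top YK^{-1}Y^\top x=\max_z(2x^\top Yz-z^\top Kz)$ we obtain
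$$x^\top(\Sigma_0-YK^{-1}Y^\top)x=\min_z\Big[(x-\Omega z)^\top\Sigma_0(x-\Omega z)-2x^\top\Gamma z+z^\top\Omega^\top\Gamma z+\rho\|z\|^2\Big].$$
For every $z$, the expression in brackets is at least $-\rho\|z\|/3+\rho\|z\|^2/2\ge-\rho$.

For an upper bound we follow [HMT11] and choose $z$ with $U^\top\Omega z=U^\top x$. By (a) we can take $\|z\|\le2$. Since $\Sigma_0\preceq\Sigma$ and $x-\Omega z$ is orthogonal to $U$, the first term is at most $\|T(x-\Omega z)\|^2$. By (b), this is at most $49N/k$. The other terms sum to at most $7\rho$.

Together with (d), this gives $\|\Sigma-YK^{-1}Y^\top\|\le\xi:=50N/k+7\rho$. By Weyl's inequality, truncating to rank $k$ adds at most $\lambda_{k+1}(\Sigma)+\xi\le N/k+\xi$. ∎

**Theorem 19.** *Let $\ell=\max(16k,\lceil32\ln(6/\beta)\rceil)\le d$. Run Algorithm 4 with $\rho=144d/\varepsilon$ and $\Gamma=(2/\varepsilon)H$, where $H$ is as in Lemma 17. The algorithm is $\varepsilon$-differentially private and uses $O(\ell d)$ words. With probability $1-\beta$ its error is $O(N/k+d/\varepsilon)$.*

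*Proof.* Fix any $\Omega$. Adding or removing a row changes the noiseless $Y$ by $cuv^\top$, for unit vectors $u,v$ and some $c\in[0,2]$. By Lemma 17, the density of the noisy $Y$ changes by a factor of at most $e^\varepsilon$. The output is a function of $\Omega$ and the noisy $Y$, so it is private.

By Lemma 17, $\|\Gamma\|\le24d/\varepsilon=\rho/6$ except with probability $2e^{-d/2}$. Lemma 18 then gives the error bound. The total failure probability is at most $6e^{-\ell/32}\le\beta$. ∎

## 7 Privatizing merged sketches

Suppose the rows are divided among $q$ servers, and let $\Sigma$ and $N$ refer to all rows together. Neighboring inputs differ in one row at one server. If the servers share $\Omega$, their matrices $Y$ from Algorithm 4 can be merged by addition, in any order.

**Corollary 20.** *Let $\ell$ be as in Theorem 19 and let $\sigma=\sigma(\varepsilon,\delta)$. With sketches of $O(\ell d)$ words, the following errors are achievable with probability $1-\beta$.*

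1. *With a trusted aggregator: $O(N/k+d/\varepsilon)$ under $\varepsilon$-differential privacy, and $O(N/k+\sigma\sqrt d)$ under $(\varepsilon,\delta)$-differential privacy.*
2. *When each server's message must itself be $(\varepsilon,\delta)$-differentially private: $O(N/k+\sigma\sqrt{qd})$.*

*Proof.* The sum of the noiseless sketches is the sketch of the combined stream, so the pure bound is Theorem 19.

For every $\Omega$, the noiseless $Y$ has Frobenius sensitivity at most $2$. Independent $\mathcal N(0,4\sigma^2)$ noise in each entry therefore gives $(\varepsilon,\delta)$-differential privacy. If every server adds such noise, the total noise satisfies $\|\Gamma\|\le6\sigma\sqrt{qd}$ except with probability $e^{-d/2}$. Apply Lemma 18 with $\rho=36\sigma\sqrt{qd}$. A trusted aggregator adds the noise only once, which corresponds to $q=1$. ∎

## 8 Continual Observation

We now release an estimate of $\Sigma_t=\sum_{i\le t}a_ia_i^\top$ after every row. The stream is fixed in advance and may be unbounded. As usual in this model, a neighboring stream is obtained by replacing one row with zero, and privacy applies to the whole output sequence.

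We use the binary tree mechanism [DNPR10, CSS11]. As in sliding-window summaries [AM04, CLSX12], shorter blocks receive smaller sketches. With the sizes chosen below, all levels together fit in $O(kd)$ words.

**Theorem 21.** *For every $\beta\in(0,1)$ there is an $(\varepsilon,\delta)$-differentially private mechanism that uses $O(kd)$ words and, with probability $1-\beta$, satisfies for all $t$*
$$\|\tilde\Sigma_t-\Sigma_t\|\le\frac{9t}k+O\Big(1+\sigma(\varepsilon,\delta)\log^{3/2}(2k)\sqrt{d+\ln(1/\beta)}\Big).$$

*Proof.* Set
$$h=\lceil\log_2(k+1)\rceil,\qquad\sigma=\sigma(\varepsilon,\delta)\sqrt{h+1},\qquad\nu=12\sigma\sqrt d+4\sigma\sqrt{\ln(2^{h+3}/\beta)}.$$
Let $m_0$ be the least multiple of $2^h$ that is at least $k(h+1)\nu$.

*Mechanism.* Divide the stream into epochs $i=0,1,\dots$ of lengths $m_i=2^im_0$. At each level $j=0,\dots,h$, divide every epoch into $2^j$ equal blocks. When a level-$j$ block ends, release it using Theorem 15(1) with size $k_j=\lceil k2^{-j/2}\rceil$ and noise scale $\sigma$.

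Each level stores its running sketch and its latest release. We also keep a non-private FD sketch of size $k$, called the archive. When an epoch ends, we write its level-$0$ release as a sum of $k$ matrices $bb^\top$ and insert the vectors $b$ into the archive. Since $\sum_jk_j=O(k)$, the space is $O(kd)$.

The rows seen so far in the current epoch $i$ split into at most one block from each level $j\ge1$, followed by fewer than $m_i2^{-h}\le m_i/k$ further rows. Each block used is the latest completed block of its level. We output the sum of the releases of these blocks and the archive.

*Privacy.* A row affects $h+1$ releases. By Theorem 15(1) and Fact 5(2), the sequences of releases on neighboring streams are $(\sqrt{h+1}/\sigma)$-close. All outputs are post-processing, so Fact 5(3) applies.

*Error.* Epoch $i$ has fewer than $2^{h+1}$ releases. Allow each of them failure probability $\beta2^{-h-i-2}$, so that the total over all epochs is at most $\beta$. Outside these failures, the noise error of each release in epoch $i$ is at most
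$$\nu+4\sigma\sqrt{i\ln2}\le2^i\nu\le\frac{m_i}{k(h+1)}.$$
A level-$j$ release in that epoch therefore has total error at most $(m_i/k)\big(2^{-j/2}+1/(h+1)\big)$. Summing over $j\ge1$ and adding the uncovered rows, the current epoch contributes at most $5m_i/k\le5(t+m_0)/k$.

The level-$0$ release of a completed epoch $i'$ has error at most $2m_{i'}/k$. It has rank at most $k$, so by Weyl's inequality and the noise bound its trace is at most $2m_{i'}$. The completed epochs have total length at most $t$. They thus contribute at most $2t/k$ through their releases, and by Fact 8 at most another $2t/k$ through the archive.

The total error is at most $9t/k+5m_0/k$. The theorem follows from $m_0/k\le(h+1)\nu+2$ and $h\le d$. ∎

We do not claim that the factor $\log^{3/2}(2k)$ is optimal.

## 9 Open Problem

Our results for pure privacy and for merging use a randomized sketch and lose a constant factor in the term $n/k$. A deterministic counterpart for pure privacy would naturally start from a sensitivity bound in the nuclear norm. For streams of basis vectors, $\hat C$ has nuclear sensitivity less than $2$ [LT23]. For general rows, Theorem 11 gives only $\sqrt{2k}$.

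**Open Problem.** *Is there a deterministic one-pass covariance sketch with $O(kd)$ words, spectral error at most $n/(k+1)$, and nuclear-norm sensitivity $O(1)$?*
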